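\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mgn}{\Mbar_{g,n}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbf{p}}
\begin{document}

\title{On the asymptotic rank of the kappa ring of $\Mgn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $g$ and $e$, a theorem of Eftekhary and Setayesh states that the kappa classes of cycle dimension $e$ on $\Mgn$ span a space whose rank is asymptotic to
$$\frac{\binom{g+e}{e}n^e}{e!\,(e+1)!}.$$
We give a short proof, with error term $O(n^{e-1})$. The upper bound is obtained by moving markings between the vertices of a stable graph with the four-point relation in genus zero. The lower bound is obtained by comparing initial monomials.
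\end{abstract}
\maketitle

\section{Introduction}
Let $\Mgn$ be the moduli space of stable complex curves of genus $g$ with $n$ markings. We work in its Chow ring, with rational coefficients. Write $\psi_i$ for the cotangent line class at the $i$-th marking and set
$$\kappa_i=\pi_*(\psi_{n+1}^{i+1})\in A^i(\Mgn),$$
where $\pi:\Mbar_{g,n+1}\to\Mgn$ is the forgetful map. The polynomials in $\kappa_1,\kappa_2,\dots$ of degree $d=3g-3+n-e$ form a subspace $\kappa_e(\Mgn)$ of the space $R_e(\Mgn)$ of tautological classes of dimension $e$. We reprove the main theorem of \cite{ES2}, with an error term.

\begin{theorem}\label{thm:main}
For all fixed $g,e\geq0$, as $n\to\infty$,
$$\operatorname{rank}\kappa_e(\Mgn)=\frac{\binom{g+e}{e}\binom{n+e}{e}}{(e+1)!}+O(n^{e-1}).$$
\end{theorem}

We pair $\kappa_e(\Mgn)$ with the boundary strata whose graphs are trees with $e$ edges. The rank of this pairing gives the main term. Its kernel is controlled by the following statement, which applies to all symmetric tautological classes.

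\begin{theorem}\label{thm:kernel}
For fixed $g$ and $e$, the $S_n$-invariant classes in $R_e(\Mgn)$ which pair to zero with every stable tree with $e$ edges form a space of rank $O(n^{e-1})$.
\end{theorem}

The only earlier proof of the asymptotic formula that we know of occupies two papers. The lower bound is proved in \cite{ES1}, through a block decomposition of the pairing matrix and determinants evaluated with the KdV, string and dilaton equations. The upper bound is proved in \cite{ES2}, through virtual localization on stable maps to $\mathbb{P}^1$, Pandharipande's rank computation for the resulting relations \cite{P}, and an induction on the genus. We keep two ideas from these papers: the factorization (\ref{eq:product}) of integrals over strata, and the use of Keel's theorem on the locus of rational curves with $g$ nodal tails (Lemma~\ref{lem:detect}). The exact results of \cite{ES2} in genus at most two are not treated here.

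Our argument runs as follows. After their zero-dimensional parts are contracted, the graphs needed to span $R_e(\Mgn)$ have finitely many shapes, and only the numbers of markings on the contracted vertices can grow. The four-point relation moves a marking from one such vertex to another. Unless the class of the graph already comes from the locus above, all but boundedly many markings can be gathered on $e$ vertices, which leaves $O(n^{e-1})$ possibilities. This gives Theorem~\ref{thm:kernel}. For the rank of the pairing, the integrals over a tree are recorded by a product of $e+1$ polynomials. After a change of basis, almost all of these products have different initial monomials.

The finiteness of the set of shapes rests on Proposition~\ref{prop:vanishing}, a weak form of a theorem of Faber and Pandharipande \cite{FP2} which refines results of Looijenga, Ionel, and Graber and Vakil \cite{GV}. So that no localization argument is hidden in a citation, we derive it from Chiodo's Grothendieck--Riemann--Roch formula, condensing arguments of \cite{CJ} and \cite{CGJZ}. A related finiteness statement in homology is due to Tosteson \cite{T}, and our use of the four-point relation is in the spirit of the reconstruction theorem of Kontsevich and Manin \cite{KM}.

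\section{Decorated graphs and the $\psi$ classes}\label{sec:background}
This section lists the results which we quote. A stable graph $G$ has a \emph{leg} for each marking and two \emph{half-edges} for each edge. A vertex $v$ has a genus $g_v$ and a valence $n_v$, which counts both legs and half-edges. Let
$$\imath_G:\prod_v\Mbar_{g_v,n_v}\longrightarrow\Mgn$$
be the gluing map. The tautological ring $R^*(\Mgn)$ is spanned by the classes $(\imath_G)_*\prod_v\alpha_v$, where each $\alpha_v$ is a monomial in the $\psi$ classes and $\kappa_1,\kappa_2,\dots$. These rings are preserved by forgetful push-forwards, and the graphs with at least one edge span an ideal $I_{g,n}\subset R^*(\Mgn)$ \cite[Appendix A]{GP}.

By Keel's theorem \cite{K}, the Chow ring of $\Mbar_{0,m}$ is spanned by the boundary strata and its intersection pairing is perfect. Moreover, any four markings satisfy the \emph{four-point relation}
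\begin{equation}\label{eq:keel}
D(za|bc)=D(zb|ac),
\end{equation}
where $D(za|bc)$ is the sum of the boundary divisors separating $z,a$ from $b,c$.

For a sequence $\p=(p_1,\dots,p_k)$ of non-negative integers put
$$\psi(\p)=\sum_{\sigma\in S_k}\ \prod_{\gamma\text{ cycle of }\sigma}\kappa_{\sum_{j\in\gamma}p_j},\qquad \kappa_0=2g-2+n.$$
By induction on the number of factors, every kappa monomial is a combination of classes $\psi(\p)$ of the same degree with all $p_j>0$. Appending a zero to $\p$ multiplies $\psi(\p)$ by $2g-2+n+k>0$. If $\pi:\Mbar_{g,n+k}\to\Mgn$ is the forgetful map, Faber's formula \cite{AC} reads
\begin{equation}\label{eq:faber}
\pi_*\Big(\prod_{i=1}^n\psi_i^{a_i}\prod_{j=1}^k\psi_{n+j}^{p_j+1}\Big)=\psi(\p)\prod_{i=1}^n\psi_i^{a_i}.
\end{equation}
We also use the string and dilaton equations \cite{W}, and the value
\begin{equation}\label{eq:onepoint}
\int_{\Mbar_{h,m}}\psi_1^{3h-3+m}=\frac{1}{24^h\,h!}
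\end{equation}
(see \cite{FP1}), of which only the non-vanishing matters.

Let $t_1,t_2,\dots$ be variables, where $t_p$ has weight $p$. Define a polynomial of weight $D$ by
$$F_{h,D}=\sum_{k\geq0}\frac1{k!}\sum_{p_1,\dots,p_k>0}t_{p_1}\cdots t_{p_k}\int_{\Mbar_{h,D+3-3h}}\psi(\p).$$
Let $T$ be a stable tree whose vertices have genera $g_0,\dots,g_e$ and moduli spaces of dimensions $d_0,\dots,d_e$, and let $[T]=(\imath_T)_*1$. Distributing the $k$ extra markings in (\ref{eq:faber}) among the vertices gives, as in \cite{ES1},
\begin{equation}\label{eq:product}
\sum_{k\geq0}\frac1{k!}\sum_{p_1,\dots,p_k>0}t_{p_1}\cdots t_{p_k}\int_{[T]}\psi(\p)=\prod_{i=0}^eF_{g_i,d_i}.
\end{equation}

Finally, let $n\geq2$, let $a_1,\dots,a_n$ be positive integers with sum $r$, and put $x_i=a_i/r$. Consider the moduli space of twisted stable curves $(C,z_1,\dots,z_n)$ with an $r$-th root $L$ of $\mathcal{O}_C(-\sum a_iz_i)$. Let $\epsilon$ be its map to $\Mgn$, and let $E$ be the $K$-theory class on it given by $H^1(C,L)-H^0(C,L)$. Chiodo's formula \cite{C}, in the form given in \cite[Section 1.3]{JPPZ}, writes $\epsilon_*c(E)$ as a sum of decorated graphs. We need only the term without edges: modulo $I_{g,n}$,
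\begin{equation}\label{eq:chiodo}
r^{1-2g}\epsilon_*c(E)\equiv\exp\sum_{j\geq1}\frac{(-1)^j}{j(j+1)}\Big(B_{j+1}(0)\kappa_j-\sum_iB_{j+1}(x_i)\psi_i^j\Big).
\end{equation}
Here the Bernoulli polynomial $B_j$ is monic of degree $j$.

\section{Relations among the decorated graphs}\label{sec:relations}
\subsection{The monomials of large degree}
\begin{prop}\label{prop:vanishing}
Every monomial in the $\kappa$ and $\psi$ classes on $\Mgn$ of degree at least $\max\{1,3g-2\}$ belongs to $I_{g,n}$.
\end{prop}
\begin{proof}
Put $N=2g+2$. We first claim that, for every $m\geq1$, the monomials of such degree in $\psi_1,\dots,\psi_m$ belong to $I_{g,m+N}$. For $g\leq1$ this is the classical fact that $\psi_i$ is a combination of boundary divisors. For $g\geq2$ we have $3g-2\geq g+1$, so it suffices to treat degree $g+1$.

Apply (\ref{eq:chiodo}) on $\Mbar_{g,m+N}$. The $r$-th power of a section of $L$ is a regular function on $C$ vanishing at the markings, so $H^0(C,L)=0$. As $\deg L=-1$, the class $E$ is a vector bundle of rank $g$, and $c_{g+1}(E)=0$. Regard the codimension $g+1$ part of the right side of (\ref{eq:chiodo}) as a polynomial in the $x_i$ with coefficients in $R^*(\Mbar_{g,m+N})/I_{g,m+N}$. It vanishes at all positive rational points with $\sum x_i=1$, so it is divisible by $\sum x_i-1$. Since $j+1<2j$ for $j>1$, it has degree at most $N$, and its part of degree $N$ comes from the term $j=1$ alone. Taking this part, we find
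$$\Big(\sum_{i=1}^{m+N}x_i^2\psi_i\Big)^{g+1}=(X+Y)H,\qquad X=\sum_{i\leq m}x_i,\quad Y=\sum_{i>m}x_i,$$
with $H$ homogeneous of degree $N-1$. Now work modulo the squares of the last $N$ variables. Let $H_j$ be the part of $H$ of degree $j$ in these variables, and let $\Theta=\sum_{i\leq m}x_i^2\psi_i$. Then $\Theta^{g+1}=XH_0$ and $YH_{j-1}=-XH_j$ for $j\geq1$. Therefore
$$N!\,x_{m+1}\cdots x_{m+N}\,\Theta^{g+1}=Y^N\Theta^{g+1}=(-1)^NX^{N+1}H_N=0.$$
Thus all coefficients of $\Theta^{g+1}$ vanish, which is the claim.

It remains to treat a class $\psi(\p)\prod\psi_i^{a_i}$ on $\Mgn$ of the given degree. Append $N$ zeros to $\p$ and put $l=k+N$. By (\ref{eq:faber}), the class is a multiple of
$$\pi_*(\mu\,\psi_{n+1}\cdots\psi_{n+l}),\qquad \mu=\prod_{i=1}^n\psi_i^{a_i}\prod_{j=1}^k\psi_{n+j}^{p_j}.$$
By the claim, $\mu$ is a sum of push-forwards of tautological classes from boundary divisors. Suppose that such a divisor has a rational tail with at most one of the first $n$ markings and with $s$ of the other markings. The moduli space of the tail has dimension less than $s$, so $\psi_{n+1}\cdots\psi_{n+l}$ vanishes on the divisor. Every other divisor maps to a boundary divisor of $\Mgn$ through forgetful maps of its factors, and so contributes an element of $I_{g,n}$.
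\end{proof}

\subsection{The reduced graphs}
From now on $g$ and $e$ are fixed, $n\geq3$, and implied constants depend only on $g$ and $e$.

A curve in $\Mbar_{h,m}$ whose graph has only trivalent vertices of genus zero lies in the image of the gluing map from the smooth rational variety $\Mbar_{0,m+2h}$. All such curves therefore define the same class, which we call the \emph{point class} (cf.\ \cite{GV}). Gluing point classes gives a point class.

\begin{defn}
A \emph{reduced graph} $G$ is a stable graph of genus $g$ with $n$ legs, with a class $\alpha_v$ of dimension $e_v$ at each vertex, where $\sum e_v=e$ and each vertex is of one of the following types:
\begin{itemize}
\item[(i)] $\alpha_v$ is the point class;
\item[(ii)] $g_v=0$, $\alpha_v=1$ and $e_v=n_v-3\geq1$;
\item[(iii)] $g_v>0$, $\alpha_v$ is a monomial and $e_v\geq n_v\geq1$.
\end{itemize}
Vertices of type (i) are \emph{rigid} and the others are \emph{mobile}. We require every edge to have a mobile end. Put $[G]=(\imath_G)_*\prod\alpha_v$, and let $\ell(G)$ be the number of legs on the mobile vertices.
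\end{defn}

An edge with no mobile end can always be contracted into a rigid vertex without changing the class.

\begin{lem}\label{lem:reduced}
The classes of reduced graphs span $R_e(\Mgn)$, and $\ell(G)\leq4e$ for each reduced graph $G$. If $e\geq1$, then up to relabelling the legs there are $O(n^{e-1})$ reduced graphs in which at most $e$ rigid vertices have more than two legs.
\end{lem}
\begin{proof}
Apply Proposition~\ref{prop:vanishing} at the vertices of a decorated graph for as long as possible. Each step adds edges, so the process ends. In the remaining graphs $\alpha_v=1$ if $g_v=0$, while $\deg\alpha_v\leq3g_v-3$, that is $e_v\geq n_v$, if $g_v>0$. Declare the trivalent vertices of genus zero rigid and contract the edges with no mobile end. The results are reduced graphs.

A mobile vertex has $n_v\leq4e_v$, so the mobile vertices have total valence at most $4e$. This bounds both $\ell(G)$ and the number of edges. Hence, if we erase the legs of the rigid vertices and the labels of the other legs, the result belongs to a finite list independent of $n$. In the last assertion it remains to choose at most $e$ unbounded numbers of legs with a prescribed sum, which can be done in $O(n^{e-1})$ ways.
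\end{proof}

\subsection{Moving a marking}
\begin{lem}\label{lem:move}
Let $a,b,c$ be distinct half-edges at a mobile vertex $v$ of genus zero in a reduced graph $G$. Suppose that $a$ and $b$ lead to distinct rigid vertices $u$ and $w$, and that $u$ has more than two legs. Let $G'$ be obtained by moving a leg $z$ from $u$ to $w$. Then $[G]-[G']$ is a combination of classes of reduced graphs $G''$ with $\ell(G'')=\ell(G)+1$.
\end{lem}
\begin{proof}
Move $z$ from $u$ to $v$, keeping the point class at $u$, which is still stable. Insert the relation (\ref{eq:keel}) at $v$, whose valence is now at least five. Each term splits $v$ into two vertices, at most one of which is trivalent. Declaring such a vertex rigid and contracting the edges with no mobile end turns each term into a reduced graph.

Apart from the new edge, a new trivalent vertex carries one of the pairs $\{z,a\}$, $\{z,b\}$, $\{b,c\}$, $\{a,c\}$. The first pair gives $G$ on the left of (\ref{eq:keel}), and the second gives $G'$ on the right. The last two pairs contain no leg. So in every other term, $z$ and all the original legs of $v$ lie on mobile vertices.
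\end{proof}

\section{The growth of the rank of the kappa ring}\label{sec:rank}
\subsection{The kernel of the pairing}
Let
$$\jmath:\Mbar_{0,n+g}\longrightarrow\Mgn$$
attach a one-pointed nodal cubic, which we call a \emph{nodal tail}, at each of the last $g$ markings. Let $\Phi$ be the $S_n$-invariant part of $\jmath_*A_e(\Mbar_{0,n+g})\subset R_e(\Mgn)$.

\begin{prop}\label{prop:quotient}
The quotient $R_e(\Mgn)^{S_n}/\Phi$ has rank $O(n^{e-1})$.
\end{prop}
\begin{proof}
Let $W_j$ be spanned by $\Phi$ and the $S_n$-averages of the classes of reduced graphs $G$ with $\ell(G)\geq j$. By Lemma~\ref{lem:reduced}, $W_0=R_e(\Mgn)^{S_n}$ and $W_{4e+1}=\Phi$. It suffices to bound the rank of each $W_j/W_{j+1}$. Let $\ell(G)=j$.

Suppose first that $G$ is a tree whose mobile vertices all have genus zero; this is always so if $e=0$. Represent the point class at each rigid vertex $u$ by a tree of trivalent rational curves with $g_u$ nodal tails (by the tail alone if $g_u=n_u=1$). The resulting family of curves factors through $\jmath$, so the average of $[G]$ lies in $\Phi$.

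In all other cases we choose a spanning tree of $G$ with a mobile root. If some mobile vertex has positive genus, take it as the root of any spanning tree. If not, some edge lies on a cycle (possibly a loop). Take a spanning tree which omits this edge, and root it at a mobile end of the edge.

Every rigid vertex is now the child of a mobile vertex. Every mobile vertex $v$ of genus zero has a half-edge $c$ which is not on a tree edge from $v$ to a child: use the edge to its parent, or the omitted edge if $v$ is the root. So Lemma~\ref{lem:move} lets us move legs between any two rigid children of $v$, without changing the average of $[G]$ modulo $W_{j+1}$. We may thus assume that at most one rigid child of $v$ has more than two legs. Here $1\leq e_v$, while a mobile vertex $v$ of positive genus has at most $n_v\leq e_v$ children altogether. Hence at most $\sum e_v=e$ rigid vertices have more than two legs. By Lemma~\ref{lem:reduced}, such graphs give $O(n^{e-1})$ averages.
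\end{proof}

The next lemma is the argument of \cite[Section 4]{ES2}.

\begin{lem}\label{lem:detect}
If $\beta\in\Phi$ pairs to zero with every stable tree with $e$ edges, then $\beta=0$.
\end{lem}
\begin{proof}
Write $\beta=\jmath_*\alpha$. By averaging, assume that $\alpha$ is invariant under the group $S_g$ permuting the last $g$ markings. Let $Z$ be a closed stratum of codimension $e$ in $\Mbar_{0,n+g}$. In its tree, erase the last $g$ legs and give each vertex a genus equal to the number of legs it has lost. This gives a stable tree $T$ with no vertex of genus one and valence one. A contraction of the graph of a curve $\jmath(C)$ onto $T$ must therefore contract the loops of the nodal tails and the edges attaching them. It follows that the preimage under $\jmath$ of the closed stratum of $T$ is the union of the $S_g$-translates of $Z$.

This preimage has the expected codimension, so $\jmath^*[T]$ is a combination of the translates with positive coefficients. Hence $\int_{[T]}\beta$ is a positive multiple of $\int_Z\alpha$. So $\int_Z\alpha=0$ for all $Z$, and $\alpha=0$ by Keel's theorem.
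\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
By Lemma~\ref{lem:detect}, the space in question injects into the quotient of Proposition~\ref{prop:quotient}.
\end{proof}

\subsection{The rank of the pairing}
Order the monomials $t_{p_1}\cdots t_{p_k}$ first by $k$, then by $\sum p_j^2$, and then lexicographically by their exponent vectors. The smallest monomial occurring in a non-zero polynomial is its \emph{initial monomial}. The order is compatible with multiplication, so initial monomials multiply. Put $M=(g+1)(4g+1)$.

\begin{lem}\label{lem:initial}
There is $D_0\geq3g$, depending only on $g$, with the following property. If $D\geq D_0$ and $c_0,\dots,c_g\in\Q$ are not all zero, then $F=\sum_hc_hF_{h,D}$ is non-zero, and its initial monomial $t_{p_1}\cdots t_{p_k}$ satisfies
$$1\leq k\leq g+1\qquad\text{and}\qquad|p_j-D/k|\leq M\ \text{ for all }j.$$
\end{lem}
\begin{proof}
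For $k\geq1$ and $D\geq3g$ consider the homogeneous polynomial of degree $D+k$
$$P_{k,D}=\sum_{h=0}^gc_h\sum_{a_1,\dots,a_k\geq0}x_1^{a_1}\cdots x_k^{a_k}\int_{\Mbar_{h,D+3-3h+k}}\psi_1^{a_1}\cdots\psi_k^{a_k}.$$
By (\ref{eq:faber}), $t_{p_1}\cdots t_{p_k}$ occurs in $F$ exactly when $\prod x_j^{p_j+1}$ occurs in $P_{k,D}$. The string equation says that
\begin{equation}\label{eq:string}
P_{k,D}=(x_1+\dots+x_k)^{D-3g}P_{k,3g}.
\end{equation}
By the dilaton equation and (\ref{eq:onepoint}), the coefficient of $x_1^{3g+1}x_2\cdots x_k$ in $P_{k,3g}$ is
$$\sum_{h=0}^g\frac{c_h}{24^h\,h!}\prod_{j=1}^{k-1}(3g+1+j-h).$$
For $k=1,\dots,g+1$ the products are polynomials in $h$ of degrees $0,\dots,g$, so they span all functions on $\{0,\dots,g\}$. Hence $P_{k,3g}\neq0$ for some $k\leq g+1$. Take the least such $k$. By (\ref{eq:string}), no monomial of $F$ has fewer than $k$ factors.

Write $P_{k,3g}=\sum_bq_bx^b$. For $\sum a_j=D+k$, the coefficient of $x^a$ in (\ref{eq:string}) is
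$$\frac{(D-3g)!}{a_1!\cdots a_k!}\,f(a),\qquad f(a)=\sum_bq_b\prod_{j=1}^ka_j(a_j-1)\cdots(a_j-b_j+1).$$
Substitute $a_j=p_j+1$ and eliminate $p_k$ using $\sum p_j=D$. Then $f$ becomes a polynomial in $p_1,\dots,p_{k-1}$ of degree at most $3g+k\leq4g+1$, which is non-zero because $P_{k,D}\neq0$. It is therefore non-zero at some point of the grid
$$p_1,\dots,p_{k-1}\in\lfloor D/k\rfloor+\{0,1,\dots,4g+1\}.$$
At this point $|p_j-D/k|\leq4g+1$ for $j<k$ and $|p_k-D/k|\leq g(4g+1)$. If $D_0$ is large enough in terms of $g$, all $p_j$ are positive. So $F$ contains a monomial with $k$ factors and
$$\sum p_j^2-D^2/k=\sum(p_j-D/k)^2\leq M^2.$$
By the choice of the order, the same holds for the initial monomial.
\end{proof}

\begin{prop}\label{prop:pairing}
The pairing between $\kappa_e(\Mgn)$ and the stable trees with $e$ edges has rank
$$\frac{\binom{g+e}{e}\binom{n+e}{e}}{(e+1)!}+O(n^{e-1}).$$
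\end{prop}
\begin{proof}
The rank is the dimension of the span of the products (\ref{eq:product}). Each product is determined by integers
$$0\leq d_0\leq\dots\leq d_e,\quad\sum d_i=d=3g-3+n-e,\qquad g_i\geq0,\quad\sum g_i=g.$$
Call $(d_0,\dots,d_e)$ \emph{generic} if $d_0\geq D_0$ and
$$|d_i/k-d_j/l|>4M\qquad\text{for all }i\neq j\text{ and }1\leq k,l\leq g+1.$$
A non-generic sequence satisfies one of finitely many equations $d_0=s$ or $ld_i-kd_j=s$, so there are $O(n^{e-1})$ of them. Generic sequences have distinct entries, so their number is $\binom{n+e}{e}/(e+1)!+O(n^{e-1})$. For a generic sequence, all $\binom{g+e}{e}$ choices of the $g_i$ are realized by chains, since the valences $d_i+3-3g_i$ are at least three. It remains to show that the products with generic $(d_i)$ are linearly independent.

For $D\geq D_0$, Lemma~\ref{lem:initial} shows that $F_{0,D},\dots,F_{g,D}$ form a basis of their span $V_D$. So it suffices to show that the multiplication map
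$$\bigoplus_{(d_i)\text{ generic}}V_{d_0}\otimes\dots\otimes V_{d_e}\longrightarrow\Q[t_1,t_2,\dots]$$
is injective. By Gaussian elimination, choose a new basis of each $V_D$ whose elements have distinct initial monomials. Consider the initial monomial of a product of such basis elements, one from each $V_{d_i}$. By Lemma~\ref{lem:initial} and genericity, two of its variables $t_p,t_q$ come from the same factor if and only if $|p-q|\leq2M$. This monomial thus determines the initial monomials of the factors, hence their weights $d_i$, and hence the factors themselves. The products therefore have distinct initial monomials, and are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rank of $\kappa_e(\Mgn)$ is the rank of the pairing in Proposition~\ref{prop:pairing} plus the rank of its kernel in $\kappa_e(\Mgn)$. Kappa classes are $S_n$-invariant, so the kernel has rank $O(n^{e-1})$ by Theorem~\ref{thm:kernel}.
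\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} E. Arbarello, M. Cornalba, Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves, \emph{J. Algebraic Geom.} \textbf{5} (1996), 705--749.

\bibitem{C} A. Chiodo, Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots, \emph{Compos. Math.} \textbf{144} (2008), 1461--1496.

\bibitem{CGJZ} E. Clader, S. Grushevsky, F. Janda, D. Zakharov, Powers of the theta divisor and relations in the tautological ring, arXiv:1605.05425.

\bibitem{CJ} E. Clader, F. Janda, Pixton's double ramification cycle relations, \emph{Geom. Topol.} \textbf{22} (2018), 1069--1108.

\bibitem{ES1} E. Eftekhary, I. Setayesh, On the structure of the kappa-ring, arXiv:1207.2380.

\bibitem{ES2} E. Eftekhary, I. Setayesh, On the kappa ring of $\Mgn$, arXiv:1307.2754.

\bibitem{FP1} C. Faber, R. Pandharipande, Hodge integrals and Gromov--Witten theory, \emph{Invent. Math.} \textbf{139} (2000), 173--199.

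\bibitem{FP2} C. Faber, R. Pandharipande, Relative maps and tautological classes, \emph{J. Eur. Math. Soc.} \textbf{7} (2005), 13--49.

\bibitem{GP} T. Graber, R. Pandharipande, Constructions of nontautological classes on moduli spaces of curves, \emph{Michigan Math. J.} \textbf{51} (2003), 93--109.

\bibitem{GV} T. Graber, R. Vakil, Relative virtual localization and vanishing of tautological classes on moduli spaces of curves, \emph{Duke Math. J.} \textbf{130} (2005), 1--37.

\bibitem{JPPZ} F. Janda, R. Pandharipande, A. Pixton, D. Zvonkine, Double ramification cycles on the moduli spaces of curves, \emph{Publ. Math. IH\'ES} \textbf{125} (2017), 221--266.

\bibitem{K} S. Keel, Intersection theory of moduli space of stable $n$-pointed curves of genus zero, \emph{Trans. Amer. Math. Soc.} \textbf{330} (1992), 545--574.

\bibitem{KM} M. Kontsevich, Yu. Manin, Gromov--Witten classes, quantum cohomology, and enumerative geometry, \emph{Comm. Math. Phys.} \textbf{164} (1994), 525--562.

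\bibitem{P} R. Pandharipande, The $\kappa$ ring of the moduli of curves of compact type, \emph{Acta Math.} \textbf{208} (2012), 335--388.

\bibitem{T} P. Tosteson, Stability in the homology of Deligne--Mumford compactifications, arXiv:1801.03894.

\bibitem{W} E. Witten, Two-dimensional gravity and intersection theory on moduli space, \emph{Surveys in Differential Geometry} \textbf{1} (1991), 243--310.
\end{thebibliography}
\end{document}
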